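\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Or}{Or}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Nilpotent orbit covers by linear algebra]{The singularities of a nilpotent orbit cover by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
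Let $\OO$ be a nilpotent orbit in a simple Lie algebra of type B, C or D, and let $\widetilde{\OO}$ be its universal cover equivariant for the adjoint group. Matvieievskyi determined the codimension $2$ singularities of $\Spec(\CC[\widetilde{\OO}])$ and their symmetries using Poisson deformations and birational induction. We obtain them by linear algebra. Each slice is a family of polynomial matrices of size at most $4$, and all ramification comes from the square root of one symmetric $2\times 2$ matrix of rank one. The argument applies to every $SO$- or $Sp$-equivariant cover, and it corrects one connectedness assertion in the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a complex simple Lie algebra of type B, C or D with adjoint group $G$. Fix a nilpotent orbit $\OO\subset\fg$ and an orbit $\OO'\subset\overline{\OO}$ of codimension $2$. The universal $G$-equivariant cover $\widetilde{\OO}\to\OO$ extends to a finite map $\Spec(\CC[\widetilde{\OO}])\to\overline{\OO}$, and we write $\widetilde{\OO}'$ for the preimage of $\OO'$. One wants to know whether $\widetilde{\OO}'$ is connected, which surface singularity is transverse to it, and how the monodromy acts on the Dynkin diagram of that singularity.

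The singularity of $\overline{\OO}$ along $\OO'$ was found by Kraft and Procesi \cite{KP}. Its symmetry is computed in \cite{Mat} and, following \cite{Slodowy,FJLS}, in \cite{JLS}. For covers, Namikawa \cite{Nam} treated certain partitions by means of generalized Springer maps, and the general answer is the main theorem of Matvieievskyi's paper \cite{Mat}. There the singularity is inferred from the dimension of a partial Namikawa space. Finding that dimension takes $\mathbb{Q}$-factorial terminalizations, universal Poisson deformations, birational induction of covers, and several inductions on partitions and on towers of double covers.

The goal of this paper is to prove that theorem by writing down the slice in the cover. We use no result of \cite{Mat} and none of the tools just listed. Besides textbook facts on nilpotent orbits and Slodowy slices, we need only the Kraft--Procesi list of degenerations with their numbers of branches. One clause of the theorem is false as printed in \cite{Mat}, and we prove it in corrected form; see Remark \ref{correction}. Everything else is proved as stated there.

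The key observation is that the covers in question are built from orientations of the orthogonal spaces $\im x^m$, $x\in\OO$. If the rank of $x^m$ stays constant on the slice, the corresponding double cover is trivial there, because the slice is contractible. At most one further double cover is needed. In coordinates on the slice it is
\[
\begin{pmatrix}a&b\\ b&c\end{pmatrix}=\begin{pmatrix}y^2&uy\\ uy&u^2\end{pmatrix},
\]
and all cases of the theorem can be read off from this formula.

Several ingredients are borrowed. The form on $\im x^m$ underlies the column removal of \cite{KP}. The description of a slice by polynomial matrices is a version of the Mirkovi\'c--Vybornov isomorphism \cite{MV,WWY}; for types B, C and D see \cite{LWW,CY}. Our way of producing the matrix, by inverting a block of the resolvent, is modelled on the Lax operator of \cite{DKV}. We prove the version that we need. Computing symmetries with the reductive centralizer goes back to \cite{Slodowy} and is the method of \cite{FJLS,JLS}. Finally, splitting off the rows in which the two partitions differ is used in \cite{JLSY} to study the local fundamental groups of special pieces.

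The paper is organized as follows. Section \ref{nilpotent} fixes notation and states the main result, Theorem \ref{main}. Section \ref{general} reduces it to a question about Slodowy slices and describes those by matrices. In Section \ref{compute} we compute the slice and its covers. In Section \ref{sing} we read off the answer, first for an arbitrary $SO$- or $Sp$-equivariant cover and then for $\widetilde{\OO}$.

\section{Nilpotent orbits in classical Lie algebras}\label{nilpotent}

\subsection{Partitions and covers}\label{covers}

Let $V$ carry a nondegenerate form with $\langle v,w\rangle=\e\langle w,v\rangle$, $\e=\pm1$. Let $K$ be its full isometry group, $O(V)$ or $Sp(V)$, and let $\fg$ be the Lie algebra of $K$. Thus $G=K^\circ/(K^\circ\cap\{\pm1\})$. Call an integer $i$ \emph{good} if $(-1)^i=-\e$, and \emph{bad} otherwise. The good integers are odd for $\so$ and even for $\fsp$.

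Let $e\in\OO$ have Jordan type $\alpha$, and include $e$ in an $\mathfrak{sl}_2$-triple. Let $M_i\subset V$ be the space of lowest weight vectors of weight $1-i$. Its dimension is the multiplicity of $i$ in $\alpha$. The form $\langle v,e^{i-1}w\rangle$ on $M_i$ is nondegenerate, symmetric for good $i$ and skew for bad $i$.

\begin{prop}[{\cite[Chapters 3, 5, 6]{CM}}]\label{CM}
(1) Nilpotent $K$-orbits are classified by their Jordan types, and the closure order is the dominance order. Each is a single $G$-orbit, except that a very even partition (one with $\fg=\so(V)$ and no odd parts) gives two.

(2) The centralizer of the triple in $K$ is the product of the isometry groups of the spaces $M_i$. The group $Z_K(e)$ is the semidirect product of this centralizer and a connected unipotent normal subgroup.
\end{prop}

Hence $\Pi=Z_K(e)/Z_K(e)^\circ$ is an elementary abelian $2$-group. It has a basis $\{\xi_i\}$ indexed by the distinct nonzero good parts of $\alpha$, where $\xi_i$ is the class of a reflection of $M_i$. We put $\xi_0=1$. The class $\zeta\in\Pi$ of $-1\in K$ is the product of the $\xi_i$ over the nonzero parts of odd multiplicity.

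Connected $K^\circ$-equivariant covers of $\OO$ correspond to subgroups $N\subset\Pi$ whose preimage $H_N\subset Z_K(e)$ lies in $K^\circ$. For such $N$ put
\[
X_N=\Spec(\CC[K^\circ/H_N]).
\]
Since $\overline{\OO}\setminus\OO$ has codimension at least $2$, this is the normalization of $\overline{\OO}$ in the cover. The cover $\widetilde{\OO}$ corresponds to $N=\langle\zeta\rangle$ in types C and D, and to $N=1$ in type B.

\subsection{Degenerations of codimension $2$}

Fix $e'\in\OO'$, and let $\beta$ be its Jordan type. We pad partitions with zeros when convenient.

\begin{theorem}[\cite{KP}; see also {\cite[Table 1]{JLS}}]\label{KP}
The partitions $\alpha$ and $\beta$ agree outside $r$ consecutive rows $q,\dots,q+r-1$. In those rows they equal $s+\alpha'$ and $s+\beta'$, where the integer $s\geq0$ is added to all $r$ entries, and one of the following holds.
\[
\begin{array}{c|c|c|c|c}
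 &\alpha'&\beta'&s&k\\ \hline
\mathrm{(a)}&(2,0)&(1,1)&\text{good}&k=1\\
\mathrm{(b)}&(2k,0)&(2k-2,2)&\text{good}&k\geq2\\
\mathrm{(c)}&(2k+1,0,0)&(2k-1,1,1)&\text{bad}&k\geq1\\
\mathrm{(d)}&(2k+1,2k+1,0)&(2k,2k,2)&\text{good}&k\geq1\\
\mathrm{(e)}&(2k,2k,0,0)&(2k-1,2k-1,1,1)&\text{bad}&k\geq1
\end{array}
\]
The variety $\overline{Ke}$ has one analytic branch at $e'$ in cases (a)--(d), and two in case (e).
\end{theorem}

We write $\ell=\alpha_q$. In cases (a) and (b) we have $s=\alpha_{q+1}$ and $\ell=s+2k$.

\subsection{Symmetries of Kleinian singularities}

Suppose that a variety has a transverse Kleinian singularity along a connected stratum. The fundamental group of the stratum permutes the exceptional curves of the minimal resolution. Its image in the automorphism group of the Dynkin diagram is the \emph{symmetry} of the singularity. Type $B_k$ means $A_{2k-1}$ with symmetry of order $2$, and type $C_k$ means $D_{k+1}$ with symmetry of order $2$. A simply laced label means that the symmetry is trivial. We put $B_1=A_1$ and $D_3=A_3$.

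We use the normal forms of \cite[Section 6.2]{Slodowy}:
\begin{align}
A_{2k-1}&:\quad yz=w^{2k}, &(y,z,w)&\mapsto(z,y,-w),\label{Bform}\\
D_{k+1}&:\quad b^2=c(d^2-c^{k-1}), &(b,c,d)&\mapsto(-b,c,-d).\label{Cform}
\end{align}
For $k\geq2$, each of these involutions induces a nontrivial automorphism of the diagram.

\subsection{Main result}

In cases (a) and (b) the answer depends on two conditions.
\begin{itemize}
\item[(O)] The only parts of $\alpha$ of odd multiplicity are $\alpha_q$ and $\alpha_{q+1}$. When $\alpha_{q+1}=0$, this means that $\alpha_q$ is the only nonzero part of odd multiplicity.
\item[(M)] We have $\alpha_{q+1}>0$, and both $\alpha_q$ and $\alpha_{q+1}$ have multiplicity one.
\end{itemize}

\begin{theorem}\label{main}
The variety $\Spec(\CC[\widetilde{\OO}])$ has the following structure along $\widetilde{\OO}'$.

\smallskip\noindent Case (a).
\begin{itemize}
\item[(i)] If (O) and (M) hold, the singularity is $A_1$ along every component of $\widetilde{\OO}'$. There is one component if $\beta$ is very even, and there are two otherwise. If $\fg=\fsp(V)$ and $\alpha$ has no other nonzero even part, then $\widetilde{\OO}'\to\OO'$ has degree $2$.
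\item[(ii)] If (O) holds and (M) fails, then $\widetilde{\OO}'$ is connected and the singularity is $A_1$.
\item[(iii)] If (O) fails, then $\widetilde{\OO}'$ lies in the smooth locus.
\end{itemize}

\noindent Case (b). The variety $\widetilde{\OO}'$ is connected, and the singularity is of type
\begin{itemize}
\item[(i)] $D_{k+1}$, if (O) and (M) hold;
\item[(ii)] $C_k$, if (O) holds and (M) fails;
\item[(iii)] $B_{k-1}$, if (O) fails.
\end{itemize}

\noindent Cases (c), (d), (e). The variety $\widetilde{\OO}'$ is connected, and the singularity is of type $B_k$.
\end{theorem}

\begin{rmk}\label{correction}
This differs from the statement in \cite{Mat} in one place. Suppose that in case (a) both (O) and (M) hold, and that $\alpha$ has a further nonzero good part. Such partitions are put under (a, ii) in \cite{Mat}, where $\widetilde{\OO}'$ is asserted to be connected with singularity $A_1$. These two assertions cannot both hold in general.

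For example, take $\alpha=(5,3,1,1)$ and $\beta=(4,4,1,1)$ in $\so_{10}$. The cover $\widetilde{\OO}\to\OO$ has degree $2$. Over the slice $\CC^2/\{\pm1\}$ it therefore gives either $\CC^2$ or two copies of the slice. If the singularity is $A_1$, there are two points over $e'$. But $Z_G(e')$ is connected, being the image of an extension of $Sp_2\times SO_2$ by a unipotent group. So these two points lie in different $G$-orbits, and $\widetilde{\OO}'$ is disconnected.
\end{rmk}

\section{Generalities on slices}\label{general}

\subsection{Slices in a cover}

Choose an $\mathfrak{sl}_2$-triple $(e',h,f)$, and let $Q$ be its centralizer in $K$. Put
\[
\cS=e'+\mathfrak{z}_{\fg}(f),\qquad S=\cS\cap\overline{Ke},\qquad S^\times=S\setminus\{e'\}.
\]
Recall from \cite[Section 7.4]{Slodowy} that $K\times\cS\to\fg$ is smooth, and that a $\CC^\times$-action preserving nilpotent orbits contracts $\cS$ to $e'$. It follows that $S$ is contractible of pure dimension $2$, that $S^\times\subset Ke$, and that every irreducible component of $S$ contains $e'$. By Theorem \ref{KP}, the surface $S$ is irreducible in cases (a)--(d) and has at most two components in case (e).

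To treat all types together, we replace $X_N$ by the $K$-variety $Y_N=K\times^{K^\circ}X_N$, which consists of one or two copies of $X_N$. Let $\widehat S_N\subset Y_N$ be the preimage of $S$. The group $Q$ acts on $\widehat S_N$.

\begin{lemma}\label{slice}
(1) The surface $\widehat S_N$ is the normalization of $S$ in the restriction of the cover $K/H_N\to Ke$ to $S^\times$.

(2) The connected components of the preimage of $Ke'$ in $X_N$ correspond to the $Q$-orbits in the fiber of $\widehat S_N$ over $e'$.

(3) For a point $p$ of this fiber, the germ $(\widehat S_N,p)$ is the singularity transverse to the corresponding component. If it is Kleinian, its symmetry is the image of the stabilizer $Q_p$ in the group of diagram automorphisms.
\end{lemma}

\begin{proof}
The map $K\times\widehat S_N\to Y_N$ is a base change of $K\times\cS\to\fg$, so it is smooth. Hence $\widehat S_N$ is normal of pure dimension $2$ and is a transverse slice to $Kp$ at $p$. It is also finite over $S$, which gives (1).

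The components in (2) are the $K^\circ$-orbits in $X_N$ over $Ke'$. These correspond to the $K$-orbits in $Y_N$ over $Ke'$, and so to the $Z_K(e')$-orbits in the fiber. The unipotent radical of $Z_K(e')$ is connected and acts trivially on this finite set. This gives (2), and shows that $K_p$ and $Q_p$ have the same component group.

For (3), blow up the singular locus of $Y_N$ repeatedly near $Kp$. This is $K$-equivariant and induces the minimal resolution of the slice. The exceptional curves therefore form a $K$-equivariant finite covering of $Kp$. By the definition of $Y_N$ we have $K_p\subset K^\circ$. So the monodromy group of this covering is the image of $K_p$, which is the image of $Q_p$.
\end{proof}

\subsection{Slices as spaces of polynomial matrices}

In this subsection $e'$ is any nilpotent element of $\fg$, with Jordan blocks of sizes $n_1,\dots,n_r>0$ listed in any order. Choose a basis $v_1,\dots,v_r$ of $\ker f$ in which $v_i$ has weight $1-n_i$. We regard elements of $Q$ as $r\times r$ matrices in this basis. Set
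\[
W_x(t)=\big(\langle v_i,(t-x)^{-1}v_j\rangle\big)_{i,j},\qquad
\Omega=\big(\langle v_i,e'^{\,n_j-1}v_j\rangle\big)_{i,j},\qquad
D=\diag(t^{n_i})\,\Omega^{-1}.
\]
The matrix $\Omega$ is block diagonal, and its blocks are the Gram matrices of the forms from Section \ref{covers}. By changing the basis we can make them any invertible matrices of the correct symmetry. The group $Q$ consists of the constant matrices $g$ with $gDg^T=D$. For a matrix $F(t)$ put $F^*(t)=F(-t)^T$.

\begin{prop}\label{model}
The map $x\mapsto F_x=W_x^{-1}$ is an isomorphism from $\cS$ onto the affine space of polynomial matrices $F$ with
\[
F^*=-\e F,\qquad \deg\,(F-D)_{ij}<\min(n_i,n_j).
\]
The cokernel of $F_x$ on $\CC[t]^r$ is $V$, with $t$ acting as $x$. For $g\in Q$ we have $F_{gxg^{-1}}=gF_xg^T$.
\end{prop}

\begin{proof}
We first allow $x=e'+z$, where $z$ is any element of $\gl(V)$ commuting with $f$.

\emph{Step 1: a presentation of $V$.} The vectors $e'^mv_i$ with $0\le m<n_i$ form a basis of $V$. Those with $m<n$ span $\ker f^n$, and those with $m<n_i-n$ span $\im f^n$. The operator $z$ preserves both flags, while $e'$ moves each by one step. By induction on $m$,
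\begin{equation}\label{cong}
x^mv_i-e'^mv_i\in\ker f^m\quad(m\geq0),\qquad
x^mv_i-e'^mv_i\in\im f^{\,n_i-m}\quad(m<n_i).
\end{equation}
By the first relation, the vectors $x^mv_i$ with $m<\min(n_i,n_j)$ form a basis of $\ker f^{n_j}$, with unipotent transition matrix, and $x^{n_j}v_j$ lies in this space. So there is a unique matrix $P=\diag(t^{n_i})+R$ such that
\begin{equation}\label{rel}
\deg R_{ij}<\min(n_i,n_j),\qquad \sum_iP_{ij}(x)v_i=0\quad\text{for all }j,
\end{equation}
and it depends polynomially on $z$. The cokernel of $P$ surjects onto $V$ and has dimension at most $\sum n_i$, so it equals $V$.

\emph{Step 2: the resolvent.} By \eqref{rel},
\[
\sum_i P_{ij}(t)\,(t-x)^{-1}v_i=\sum_i\frac{P_{ij}(t)-P_{ij}(x)}{t-x}\,v_i .
\]
The right side is $x^{n_j-1}v_j$ plus a $\CC[t]$-combination of vectors $x^mv_i$ with $m\le n_i-2$. By the second relation in \eqref{cong}, it is congruent to $e'^{\,n_j-1}v_j$ modulo $\im f=(\ker f)^\perp$. Pairing with $v_1,\dots,v_r$ gives $W_xP=\Omega$, that is, $F_x=P\Omega^{-1}$. Multiplication by $\Omega^{-1}$ changes neither the cokernel nor the degree conditions.

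\emph{Step 3: $z\mapsto R$ is an isomorphism.} The centralizer of $f$ in $\gl(V)$ has a basis $z_{ijm}$, $0\le m<\min(n_i,n_j)$. Here $z_{ijm}$ sends $e'^{\,n_j-1}v_j$ to $e'^mv_i$ and kills the other Jordan blocks. We have $fe'^mv_i=m(n_i-m)e'^{\,m-1}v_i$. So $z_{ijm}$ sends $e'^{\,n_j-1-n}v_j$ to a positive multiple of $e'^{\,m-n}v_i$ for $n\le m$, and to zero for $n>m$. The derivative of $x^{n_j}v_j$ at $z=0$ in the direction $z_{ijm}$ is
\[
\sum_n e'^n\,z_{ijm}\,e'^{\,n_j-1-n}v_j,
\]
which is thus a positive multiple of $e'^mv_i$. Hence the differential of $z\mapsto R$ at $0$ takes $z_{ijm}$ to a nonzero multiple of $t^m$ in position $(i,j)$. So this differential is an isomorphism onto the space of matrices obeying the degree bound in \eqref{rel}.

Let $g_\lambda$ multiply each $e'^mv_i$ by $\lambda^{-m}$. The substitution $x\mapsto\lambda g_\lambda xg_\lambda^{-1}$ fixes $e'$. It multiplies both $z_{ijm}$ and the coefficient of $t^m$ in $R_{ij}$ by $\lambda^{n_j-m}$. These weights are positive. A homogeneous polynomial map between positively graded vector spaces is an isomorphism if its differential at $0$ is one.

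\emph{Step 4: the form.} Let $x^\dagger$ denote the adjoint of $x$. The involution $x\mapsto-x^\dagger$ preserves $e'+\mathfrak{z}_{\gl(V)}(f)$, and its fixed locus is $\cS$. The definition of $W_x$ gives $W_{-x^\dagger}=-\e W_x^*$. By Step 3, $x\in\cS$ if and only if $F_x^*=-\e F_x$. Finally, $W_{gxg^{-1}}=(g^{-1})^TW_xg^{-1}$ for $g\in Q$.
\end{proof}

\section{Computing the slice and its covers}\label{compute}

\subsection{The surface $S$}\label{surface}

Return to the setting of Theorem \ref{KP}. In each case the parts of $\beta$ in rows $q,\dots,q+r-1$ differ from all its other parts. Let $V_0$ be the sum of the corresponding isotypic components for $(e',h,f)$, and let $V_1=V_0^\perp$. Then $e'=e'_0+e_1$ and $Q=Q_0\times Q_1$.

Apply Proposition \ref{model} to $e_0'$ on $V_0$, and write $F_x=t^sE$. The conditions on $E$ are as follows. We need $E^*=E$ for good $s$, and $E^*=-E$ for bad $s$. The $(i,j)$ entry of $E-t^{-s}D$ must have degree less than $\min(\beta'_i,\beta'_j)$.

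Suppose in addition that $t^{\alpha'_1}E^{-1}$ is a polynomial matrix. Then $x$ is nilpotent of type $s+\lambda$, where $|\lambda|=|\alpha'|$ and $\lambda_1\le\alpha_1'$. In all five cases this forces $\lambda\le\alpha'$ in the dominance order, so $x+e_1\in S$.

Here are families of such matrices. In each case we choose the basis $v_i$ so that $t^{-s}D$ is the member of the family whose parameters are all zero.

\smallskip
\noindent\textbf{(a)} Take
\[
E=\begin{pmatrix}a&b+t\\ b-t&c\end{pmatrix},\qquad b^2=ac .
\]
Then $\det E=t^2$. Here $Q_0=Sp_2$.

\smallskip
\noindent\textbf{(b)} Take
\[
E=\begin{pmatrix}d^2-\dfrac{t^{2k}-c^k}{t^2-c}&b+dt\\[2mm] b-dt&c-t^2\end{pmatrix},\qquad b^2=ac,\quad\text{where } a=d^2-c^{k-1}.
\]
Then $\det E=t^{2k}$. Here $Q_0=O_1\times O_1$ for $k>2$, and $Q_0=O_2$ for $k=2$. The element $\sigma=\diag(1,-1)\in Q_0$ acts as in \eqref{Cform}.

\smallskip
\noindent\textbf{(c)} Put $\varphi=t\,(t^{2k}-w^{2k})/(t^2-w^2)$, and take
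\[
E=\begin{pmatrix}\varphi&y&-z\\ -y&0&t+w\\ z&t-w&0\end{pmatrix},\qquad -2yz=w^{2k}.
\]
Then $\det E=-(t^2-w^2)\varphi+2yzt=-t^{2k+1}$. The element $\sigma=(-1)\oplus\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\in Q_0$ has determinant $1$ and acts as in \eqref{Bform}.

\smallskip
\noindent\textbf{(d)} Order $\beta'$ as $(2,2k,2k)$, and take $t^{2k+1}$ times the inverse of the matrix in (c):
\[
E=\begin{pmatrix}t^2-w^2&z(t-w)&-y(t+w)\\ -z(t+w)&-z^2&(t+w)\varphi-yz\\ y(t-w)&(t-w)\varphi-yz&-y^2\end{pmatrix},\qquad -2yz=w^{2k}.
\]
The same element $\sigma$ acts in the same way.

\smallskip
\noindent\textbf{(e)} Order $\beta'$ as $(2k-1,1,2k-1,1)$, and take
\[
E=\begin{pmatrix}0&J\\ -J^*&0\end{pmatrix},\qquad
J=\begin{pmatrix}\dfrac{t^{2k}-w^{2k}}{t-w}&y\\[2mm] -z&t-w\end{pmatrix},\qquad yz=w^{2k}.
\]
Then $\det J=t^{2k}$. The permutation matrix $\sigma=(13)(24)\in Q_0$ has determinant $1$ and replaces $J$ by $-J^*$, so it acts as in \eqref{Bform}. The permutation matrix $\tau=(24)\in Q_0$ moves the entry $y$ to position $(1,2)$. So it carries this family to a second one, which meets the first only at the origin.

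\smallskip
The parameters of each family occur, up to sign, among the coefficients of $E$. So each family is a closed irreducible surface in $S$. We have found as many surfaces as $S$ can have components, which proves the following.

\begin{prop}\label{S}
The surface $S$ consists of the elements $x+e_1$, where $x$ runs over the family above in cases (a)--(d), and over the two families in case (e).
\end{prop}

From now on we identify a point $x+e_1$ of $S$ with the operator $x$ on $V_0$.

\subsection{The covers of $S$}

Choose the base point $e=e_0+e_1$ in $S\cap\OO$. Let $K_0$ be the isometry group of $V_0$, and let $\Pi_0\subset\Pi$ be the component group of $Z_{K_0}(e_0)$. Let $\Pi_1$ be the image of $Q_1\subset Z_K(e)$ in $\Pi$. Thus $\Pi_0$ is generated by the $\xi_i$ for the good parts in the $r$ rows where $\alpha$ and $\beta$ differ, and $\Pi_1$ by those for the good parts in the other rows. In particular $\Pi=\Pi_0\Pi_1$. Define $\gamma,\xi\in\Pi_0$ by
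\[
\begin{array}{c|cccc}
&\text{(a), (b)}&\text{(c)}&\text{(d)}&\text{(e)}\\ \hline
\gamma&\xi_\ell\,\xi_s&1&1&1\\
\xi&\xi_s&\xi_\ell&\xi_s&1
\end{array}
\]
Then $\Pi_0=\langle\gamma\rangle\times\langle\xi\rangle$ in every case. We now realize the two factors as double covers.

Let $m\geq0$ be bad. For $x$ in the Lie algebra of $K_0$, the formula $(x^mv,x^mw)=\langle v,x^mw\rangle$ defines a nondegenerate symmetric form on $\im x^m$. An \emph{orientation} of $\im x^m$ is one of the two elements of norm $1$ in its top exterior power. Over any variety on which the rank of $x^m$ is constant, the orientations form an \'etale double cover $\Or_m$.

Let $x$ be nilpotent, and let $g$ centralize a triple through $x$. Then $g$ acts on the fiber of $\Or_m$ over $x$ by
\begin{equation}\label{det}
\det(g|_{\im x^m})=\prod_{i>m}\det(g|_{M_i})^{i-m}=\prod_{i>m}\det(g|_{M_i}),
\end{equation}
because $\det(g|_{M_i})=1$ for bad $i$, and $i-m$ is odd for good $i$. So over $K_0e_0$, the cover $\Or_m$ corresponds to the character of $\Pi_0$ that sends $\xi_i$ to $-1$ exactly when $i>m$.

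\begin{lemma}\label{unram}
Suppose that $\xi\neq1$. The double cover of $S^\times$ given by the character $\xi\mapsto-1$, $\gamma\mapsto1$ is trivial, and $g\in Q_0$ acts on its two sheets by $\det g$.
\end{lemma}

\begin{proof}
Let $m$ be the bad one of $s-1$ and $s$. We have $m\geq0$ because $\xi\neq1$. By \eqref{det}, the cover in question is $\Or_m$. The rank of $x^m$ equals $\dim V_0-rm$ on all of $S$, including $e'_0$. So $\Or_m$ is a covering of the contractible space $S$, and it is trivial. The action of $g$ on the sheets is given by \eqref{det} at $x=e_0'$. Every Jordan block of $e_0'$ has size greater than $m$, so the product is the determinant of the $r\times r$ matrix $g$.
\end{proof}

\begin{lemma}\label{ram}
In cases (a) and (b), let $\Sigma$ be the normalization of $S$ in the double cover of $S^\times$ given by the character $\gamma\mapsto-1$, $\xi\mapsto1$. Then
\[
\Sigma=\{(u,y)\}=\CC^2\ \text{ in case (a)},\qquad
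\Sigma=\{(d-y)(d+y)=u^{2k-2}\}\ \text{ in case (b)}.
\]
Both $\gamma$ and $-1\in Q_0$ act by the involution $\iota$ that changes the signs of $u$ and $y$. We have $\Sigma/\iota=S$.
\end{lemma}

\begin{proof}
By \eqref{det}, the cover is $\Or_{\ell-1}$. For $x\in S^\times$ the operator $x^{\ell-1}$ has rank one, so an orientation is a unit vector $v\in\im x^{\ell-1}$. The definition of the form gives $x^{\ell-1}w=\langle w,v\rangle v$, and hence
\[
\langle v_i,x^{\ell-1}v_j\rangle=\langle v_i,v\rangle\langle v_j,v\rangle .
\]
The left side is the coefficient of $t^{-\ell}$ in $W_x=t^{-s}E^{-1}=t^{-\ell}\adj E$. It is therefore the $(i,j)$ entry of
\[
\adj E(0)=\begin{pmatrix}c&-b\\-b&a\end{pmatrix}.
\]
With $u=\langle v_1,v\rangle$ and $y=-\langle v_2,v\rangle$ we get
\[
a=y^2,\qquad b=uy,\qquad c=u^2 .
\]
In case (b), the relation $a=d^2-c^{k-1}$ becomes the stated equation.

On $S^\times$ we have $(a,c)\neq(0,0)$, so $(u,y)$ distinguishes $v$ from $-v$. Thus $\Or_{\ell-1}$ is the stated surface with the origin removed. That surface is normal and finite over $S$, so it is $\Sigma$. Both $\gamma$ and $-1$ send $v$ to $-v$. Finally, $\Sigma/\iota\to S$ is finite and birational, and $S$ is normal.
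\end{proof}

In cases (c)--(e), let $\Sigma$ be the normalization of $S$. It is one copy of $A_{2k-1}$ in cases (c) and (d), and two disjoint copies in case (e). For $g_0\in Q_0$, put $\chi(g_0)=\xi$ if $\det g_0=-1$, and $\chi(g_0)=1$ otherwise. For $g_1\in Q_1$, write $\bar g_1$ for its class in $\Pi_1$.

\begin{prop}\label{formula}
We have
\[
\widehat S_N=\big(\Sigma\times\Pi/N\big)/\langle\gamma\rangle,
\]
where $\gamma$ acts on both factors. An element $(g_0,g_1)\in Q$ acts by $[p,\theta]\mapsto[g_0p,\ \chi(g_0)\bar g_1\theta]$.
\end{prop}

\begin{proof}
Let $\Sigma^\times\subset\Sigma$ be the preimage of $S^\times$. By Lemmas \ref{unram} and \ref{ram}, the principal $\Pi_0$-bundle $K_0/Z_{K_0}(e_0)^\circ\to K_0e_0$ restricts over $S^\times$ to $\Sigma^\times\times\langle\xi\rangle$. The group $Q_0$ acts on the second factor through $\chi$.

The natural map $K_0/Z_{K_0}(e_0)^\circ\to K/Z_K(e)^\circ$ covers $x\mapsto x+e_1$ and is equivariant for $K_0$ and $\Pi_0$. So the principal $\Pi$-bundle $K/Z_K(e)^\circ\to Ke$ restricts over $S^\times$ to the induced bundle $(\Sigma^\times\times\Pi)/\langle\gamma\rangle$. An element $g_1\in Q_1$ centralizes $e$ and commutes with $K_0$, so it acts on this bundle as the deck transformation $\bar g_1$. Now divide by $N$ and apply Lemma \ref{slice}(1).
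\end{proof}

\section{Singularities of $\Spec(\CC[\widetilde{\OO}])$}\label{sing}

\subsection{An arbitrary cover}

Let $N$ be as in Section \ref{covers}, and put $\Lambda=\langle\gamma\rangle N\Pi_1$. Since $\Pi=\Lambda\langle\xi\rangle$, the subgroup $\Lambda$ has index $1$ or $2$.

\begin{theorem}\label{all}
The preimage of $Ke'$ in $X_N$ has $[\Pi:\Lambda]$ connected components in case (a), and it is connected in all other cases. The singularity along it is of type $B_k$ in cases (c)--(e). In cases (a) and (b) it is given by the following table.
\[
\begin{array}{c|ccc}
&\gamma\notin N&\gamma\in N,\ \Lambda=\Pi&\gamma\in N,\ \Lambda\neq\Pi\\ \hline
\mathrm{(a)}&\text{smooth}&A_1&A_1\\
\mathrm{(b)}&B_{k-1}&C_k&D_{k+1}
\end{array}
\]
\end{theorem}

\begin{proof}
We apply Lemma \ref{slice} to the surface of Proposition \ref{formula}.

\emph{Cases (c)--(e).} Here $\widehat S_N=\Sigma\times\Pi/N$. In cases (c) and (d), the element $\diag(-1,1,1)\in Q_0$ acts on $\Pi/N$ as $\xi$. In case (e) we have $\Pi=\Pi_1$, and $\tau$ exchanges the two components of $\Sigma$. Either way, $Q$ is transitive on the fiber over $e'$. The element $\sigma$ has determinant $1$. So it preserves a component of $\widehat S_N$, on which it acts as in \eqref{Bform}. The type is therefore $B_k$.

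\emph{Cases (a) and (b).} The fiber over $e'$ is $\Pi/\langle\gamma\rangle N$, and $Q$ acts on it by translations. In case (a) the character $\chi$ is trivial, so the orbits are indexed by $\Pi/\Lambda$. In case (b) we have $\chi(\sigma)=\xi$, so there is one orbit.

If $\gamma\notin N$, then $\widehat S_N$ is a disjoint union of copies of $\Sigma$. In case (a) these are smooth. In case (b) they are of type $A_{2k-3}$. The element $-1\in Q_0$ has determinant $1$, so it preserves each copy, and it acts there by $\iota$. In the coordinates $d-y$, $d+y$, $u$ this is the involution \eqref{Bform}, so the type is $B_{k-1}$.

If $\gamma\in N$, then $\widehat S_N=S\times\Pi/N$. In case (a) the singularity is $A_1$. In case (b) it is $D_{k+1}$, and it remains to find the symmetry. The determinant one subgroup of $Q_0$ is either $\{\pm1\}$, which acts trivially on $S$, or the connected group $SO_2$. So $g_0\in Q_0$ acts on the diagram trivially if $\det g_0=1$, and as $\sigma$ otherwise. An element $(g_0,g_1)$ with $\det g_0=-1$ fixes a point of the fiber exactly when $\xi\bar g_1\in N$. Such a $g_1$ exists exactly when $\xi\in\Lambda$, that is, when $\Lambda=\Pi$.
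\end{proof}

\subsection{The universal cover}

\begin{proof}[Proof of Theorem \ref{main}]
Take $N=\langle\zeta\rangle$ in types C and D, and $N=1$ in type B. In cases (b)--(e) the partition $\beta$ has a nonzero good part, so $Ke'=\OO'$. In particular, cases (c)--(e) follow at once from Theorem \ref{all}. It remains to translate the conditions in cases (a) and (b).

Condition (O) says that $\zeta=\gamma$. Since $\gamma\neq1$, this is equivalent to $\gamma\in N$ in types C and D. In type B both statements fail: there $N=1$, and the number of nonzero parts of odd multiplicity is odd, while $\alpha_q,\alpha_{q+1}>0$.

Writing $-1_V=(-1_{V_0})(-1_{V_1})$ shows that $\zeta\in\gamma\Pi_1$. Hence $\Lambda=\langle\xi_\ell\xi_s\rangle\Pi_1$. If (M) holds, then $\Pi=\langle\xi_\ell\rangle\times\langle\xi_s\rangle\times\Pi_1$ with $\xi_s\neq1$, so $\Lambda\neq\Pi$. If (M) fails, then one of $\xi_\ell$, $\xi_s$ lies in $\Pi_1$, so $\Lambda=\Pi$.

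Theorem \ref{all} now gives all the singularities. It also gives the number of components whenever $Ke'=\OO'$. The remaining possibility is that $\beta$ is very even. Then we are in case (a), and (O) and (M) hold. The set $Ke'$ consists of two $G$-orbits, both contained in $\overline{\OO}=\overline{Ke}$. Its preimage has two components, so exactly one lies over $\OO'$.

Finally, suppose in case (a, i) that $\fg=\fsp(V)$ and that $\alpha$ has no other nonzero even part. Then $Y_N=X_N$, and the fiber over $e'$ is $\langle\xi_\ell,\xi_s\rangle/\langle\gamma\rangle$. It has two points.
\end{proof}

\begin{rmk}
Two companion results of \cite{Mat} follow from the same computation.

First, the trivial cover has $N=\Pi$ for $\fsp$, and $N=\ker(\det)$ for $\so$. In case (b) we then have $\gamma\in N$. Moreover, $\Lambda\neq\Pi$ exactly when $\fg=\so(V)$ and $\Pi_1=1$. So the singularity of $\overline{\OO}$ is $D_{k+1}$ if rows $q$ and $q+1$ are the only odd rows of $\alpha$, and it is $C_k$ otherwise. In cases (c)--(e) each branch is of type $B_k$.

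Second, we have $\widehat S_N=S\times\Pi/N$ in cases (c) and (d), and in cases (a) and (b) when $\gamma\in N$. So $\Spec(\CC[\widetilde{\OO}])\to\overline{\OO}$ is \'etale over $\OO'$ in cases (c) and (d), and in cases (a) and (b) when (O) holds.
\end{rmk}

\end{document}
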